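\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\mathcal O}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hG}{\widehat G}
\newcommand{\hR}{\widehat R}

\begin{document}

\title{A linear group with quadratic Dehn function\\ and undecidable conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Olshanskii and Sapir that a finitely presented group with quadratic Dehn function can have undecidable conjugacy problem. Our example is a semidirect product $\Z^{12}\rtimes(\Z^2\times F)$, where $F$ is a free group of finite rank.
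\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G=\la X\mid R\ra$ be a finitely presented group. A word $w$ in the alphabet $X^{\pm1}$ is trivial in $G$ exactly when it is freely equal to a product of conjugates of words from $R^{\pm 1}$. The least possible number of factors is the \emph{area} of $w$, and the \emph{Dehn function} $f(n)$ is the largest area of a trivial word of length at most $n$. Two functions are called equivalent if each of them is bounded in terms of the other by an inequality of the form $f(n)\le Cg(Cn)+Cn+C$. Up to this equivalence, the Dehn function depends on the group only. It is \emph{quadratic} if it is equivalent to $n^2$.

A group whose Dehn function is subquadratic is hyperbolic \cite{GrHyp,Ol91,Bow}, and so its conjugacy problem is decidable \cite{GrHyp}. In 1994 Rips asked whether decidability survives in the next case (see \cite{OS20} for the history of the question).

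\begin{prob}[Rips]\label{p:rips}
Suppose that the Dehn function of a finitely presented group is quadratic. Must the conjugacy problem in this group be decidable?
\end{prob}

Olshanskii and Sapir showed in \cite{OS06} that the answer is positive for a large class of multiple HNN extensions of free groups, and that it becomes negative if $n^2$ is replaced by $n^2\log n$. Later they solved Problem \ref{p:rips} in the negative \cite{OS20}. Their group simulates a specially designed $S$-machine, and the quadratic estimate requires a long study of its computations and of van Kampen diagrams. The subsequent work on groups with quadratic Dehn function in \cite{OS22,W}, and on conjugator length in \cite{GW1,GW2}, is also based on $S$-machines.

In this paper we prove the theorem of \cite{OS20} by means of a different group.

\begin{theorem}\label{t:main}
There is a finitely presented group $G$ whose Dehn function is quadratic and whose conjugacy problem is undecidable. Moreover, $G$ can be chosen of the form $\Z^{12}\rtimes(\Z^2\times F)$, where $F$ is a free group of finite rank, and it embeds in $\GL_{18}(\Z)$.
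\end{theorem}

The proof uses neither machines nor diagrams. It relies on only two outside results: the Novikov--Boone theorem that some finitely presented group has undecidable word problem \cite{Nov,Boone}, and Sanov's theorem that $\SL_2(\Z)$ contains a free group of rank $2$ \cite{San}. Everything else is proved below. The construction combines two known ideas.

\medskip

{\bf A}) Two elements of $\Lambda$ are conjugate in a semidirect product $\Lambda\rtimes H$, with $\Lambda$ abelian, if and only if they lie in the same $H$-orbit. Bogopolski, Martino and Ventura \cite[Section 7.1]{BMV} used Mihailova's subgroup of a product of two free groups \cite{Mih} to obtain an action of a free group $F$ on $\Z^4$ with undecidable orbit problem, and hence a group $\Z^4\rtimes F$ with undecidable conjugacy problem. Subsection \ref{s:conj} is a variant of their argument. Groups of this form cannot solve Problem \ref{p:rips}: if $\Z^d\rtimes F$ has subexponential Dehn function, then its conjugacy problem is decidable \cite{MS}.

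\medskip

{\bf B}) Let an abelian group $A$ act by scalars on each summand of a vector space $V=V_1\oplus\dots\oplus V_k$. If every two summands are contracted by a common element of $A$, then $V\rtimes A$ and its cocompact lattices satisfy a quadratic isoperimetric inequality. This goes back to Gromov \cite[5.$\mathrm A_9$]{Gr}; see also \cite{Drutu,LP}. The work closest to ours is that of Cornulier and Tessera \cite[Theorem 3.1]{CT}, who gave a combinatorial proof and used it to embed the solvable Baumslag--Solitar groups in groups with quadratic Dehn function. (They develop the method much further in \cite{CT17}.) Section \ref{s:area} follows the plan of their proof. The groups in that theorem are metabelian, and finitely generated metabelian groups have decidable conjugacy problem \cite{Noskov}.

\medskip

Our observation is that the argument in {\bf B} does not need the acting group to be abelian. It suffices that the contracting elements be central and that the acting group itself satisfy a quadratic isoperimetric inequality. So one can replace $A$ by $A\times F$ and let the free group $F$ act as in {\bf A}.

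A simple example shows why the action of $F$ does no harm. Consider the group $\R^d\rtimes(\la t\ra\times F)$, where $t$ divides every vector by $2$, and include the unit ball of $\R^d$ in the set of generators. Let $b$ belong to this ball, and let $u$ be a word of length $n$ in the generators of $F$. The word $ubu\iv$ may represent an exponentially long vector. But conjugation does not change areas, and for a suitable $\ell=O(n)$ we can transform
\[
t^{\ell}(ubu\iv)t^{-\ell}\ \to\ u(t^{\ell}bt^{-\ell})u\iv\ \to\ ub'u\iv\ \to\ b''.
\]
The first step takes $O(n^2)$ commutations. The vector $b'$ is so short that $u$ cannot push it out of the unit ball, and so the other two steps take only $O(n)$ relations of length $4$.

An automorphism of a lattice preserves volume, so it cannot contract the whole space. For this reason we take three copies of $\R^d$ and three central elements, each contracting two of the copies. Two copies at a time are enough, since a commutator of two vectors involves no more. The required lattice comes from a cubic polynomial.

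The groups are defined in Section \ref{s:groups}. In Section \ref{s:area} we estimate areas in a group $\hG$ of the form $\R^{3d}\rtimes(\Z^2\times F)$. In Section \ref{s:end} we pass to its lattice $G$ and choose the action of $F$.

\section{The groups}\label{s:groups}

\subsection{Words and areas}

We allow infinite alphabets. Let the letters of an alphabet $S$ represent generators of a group. A word in $S^{\pm1}$ is \emph{trivial} if it represents $1$ in this group, and $|w|$ denotes the length of a word $w$. Given a set of trivial words, called \emph{relators}, we define $\area(w)$ as in the Introduction; it is infinite if $w$ is not freely equal to a product of conjugates of relators and their inverses.

The area is not changed by free reduction or by conjugation, and $\area(ww')\le\area(w)+\area(w')$. Consequently, for any words $p,u,v,q$,
\[
\area(puq)\le \area(uv\iv)+\area(pvq).
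\]
We call $\area(uv\iv)$ the \emph{cost} of replacing $u$ by $v$. The cost of a sequence of replacements is at most the sum of their costs.

\subsection{Three units of a cubic ring}

Let
\[
\varphi(x)=(x+3)\,x\,(x-3)-1,\qquad \oo=\Z[x]/(\varphi),
\]
and let $\theta$ be the image of $x$ in $\oo$. The additive group of $\oo$ is free abelian with basis $1,\theta,\theta^2$. The values of $\varphi$ at $-4,-2,-1,1,2,4$ are $-29,9,7,-9,-11,27$. Hence $\varphi$ has three real roots
\[
\theta_1\in(-4,-2),\qquad \theta_2\in(-1,1),\qquad \theta_3\in(2,4).
\]
Let $\sigma_i\colon\oo\to\R$ be the ring homomorphism taking $\theta$ to $\theta_i$.

\begin{lemma}\label{l:units}
(1) The map $\sigma=(\sigma_1,\sigma_2,\sigma_3)\colon\oo\to\R^3$ takes $1,\theta,\theta^2$ to a basis of $\R^3$.

(2) The ring $\oo$ has units $\varepsilon_1,\varepsilon_2,\varepsilon_3$ such that $\varepsilon_1\varepsilon_2\varepsilon_3=1$ and $|\sigma_i(\varepsilon_j)|<1/2$ whenever $i\ne j$.
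\end{lemma}

\begin{proof}
(1) The three images form a Vandermonde matrix, and the roots are distinct.

(2) Since $(\theta+3)\theta(\theta-3)=1$, we can put $\varepsilon_1=(\theta+3)\iv$, $\varepsilon_2=\theta\iv$, $\varepsilon_3=(\theta-3)\iv$. Each root $\theta_i$ is at distance less than $1$ from the $i$-th of the numbers $-3,0,3$, and so at distance greater than $2$ from the other two.
\end{proof}

\subsection{The groups \texorpdfstring{$G$ and $\hG$}{G and G-hat}}\label{s:def}

Let $F$ be a free group of finite rank and let $\rho\colon F\to\GL_d(\Z)$ be a homomorphism, $d\ge1$. It will be arbitrary until Subsection \ref{s:conj}. Put
\[
H=\la t_1\ra\times\la t_2\ra\times F\cong\Z^2\times F,\qquad t_3=(t_1t_2)\iv .
\]
The group $H$ acts on $\Lambda=\oo^d\cong\Z^{3d}$ as follows: $t_j$ is the multiplication by $\varepsilon_j$, and $F$ acts by the integer matrices given by $\rho$. These actions commute, since integer matrices define $\oo$-linear maps.

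Let $V=V_1\oplus V_2\oplus V_3$, where each $V_i$ is a copy of $\R^d$. We let $H$ act on $V$, preserving every summand: $t_j$ multiplies $V_i$ by $\sigma_i(\varepsilon_j)$, and $F$ acts on $V_i$ by means of $\rho$. Applying $\sigma$ to each coordinate gives an $H$-equivariant embedding $\Lambda\to V$, and we identify $\Lambda$ with its image. By Lemma \ref{l:units} (1), $\Lambda$ is the set of integer linear combinations of a basis of $V$. Define
\[
G=\Lambda\rtimes H\ \le\ \hG=V\rtimes H .
\]
Thus $hvh\iv=h\cdot v$ for $h\in H$, $v\in V$.

Let $T$ consist of $t_1,t_2,t_3$ and a basis of $F$. Denote by $\|v\|$ the largest absolute value of a coordinate of $v\in V=\R^{3d}$. Fix a positive integer $\kappa$ such that
\begin{equation}\label{e:expand}
\|s\cdot v\|\le 2^{\kappa}\|v\|\qquad\text{for all } s\in T^{\pm1},\ v\in V.
\end{equation}
By Lemma \ref{l:units} (2),
\begin{equation}\label{e:contract}
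\|t_j\cdot v\|\le \tfrac12\|v\|\qquad\text{for all } v\in V_i,\ i\ne j.
\end{equation}
Below $n$ is a positive integer, and the constants in the $O$-notation do not depend on $n$ or on the words under consideration.

\section{Areas of words over \texorpdfstring{$\hG$}{G-hat}}\label{s:area}

\subsection{Generators and relators}

Let $B_i=\{v\in V_i: \|v\|\le1\}$. The group $\hG$ is generated by the alphabet
\[
S=T\sqcup B_1\sqcup B_2\sqcup B_3 .
\]
The letters from $B_i^{\pm1}$ are called \emph{vector letters of type $i$}; they represent vectors from $B_i$. A word without vector letters is a \emph{$T$-word}. Let $\hR$ be the set of all trivial words in $S^{\pm1}$ of length at most $9$. In this section all words are in $S^{\pm1}$, and all areas are taken with respect to $\hR$.

\begin{lemma}\label{l:T}
A trivial $T$-word of length at most $n$ has area $O(n^2)$.
\end{lemma}

\begin{proof}
Replacing every $t_3^{\pm1}$ by $(t_1t_2)^{\mp1}$ costs at most $n$ and gives a word of length at most $2n$. Using at most $(2n)^2$ commutator relators, we bring it to the form $u_1u_2u_3$, where $u_1$ is a word in $t_1^{\pm1}$, $u_2$ is a word in $t_2^{\pm1}$, and $u_3$ is a word in the basis of $F$. Each of these three words is trivial, and hence freely equal to the empty word.
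\end{proof}

\subsection{Lollipops}

\begin{df}
An \emph{$n$-lollipop of type $i$} is a word $ubu\iv$, where $u$ is a $T$-word of length at most $n$ and $b$ is a vector letter of type $i$.
\end{df}

Such a word represents a vector from $V_i$, whose norm is at most $2^{\kappa n}$ by (\ref{e:expand}). Its inverse is an $n$-lollipop of the same type.

Suppose that $w=u_0b_1u_1\dots b_ku_k$ has length at most $n$, where $b_1,\dots,b_k$ are vector letters and $u_0,\dots,u_k$ are $T$-words. Then in the free group
\begin{equation}\label{e:split}
w=p_1\dots p_k\,u,\qquad\text{where}\quad p_l=(u_0\dots u_{l-1})\,b_l\,(u_0\dots u_{l-1})\iv,\quad u=u_0\dots u_k .
\end{equation}
Here every $p_l$ is an $n$-lollipop, and $u$ is a $T$-word of length at most $n$.

The next lemma is the key step of the proof.

\begin{lemma}\label{l:two}
Let a trivial word $w$ be a product of at most nine $n$-lollipops, and suppose that at most two types occur among them. Then $\area(w)=O(n^2)$.
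\end{lemma}

\begin{proof}
Let $w=p_1\dots p_k$, $k\le 9$. Choose a type $j$ which does not occur, and put $t=t_j$, $\ell=\kappa n$. The word $w$ has the same area as its conjugate
\begin{equation}\label{e:conjugate}
(t^{\ell}p_1t^{-\ell})\dots(t^{\ell}p_kt^{-\ell}).
\end{equation}
Consider one factor $t^{\ell}ubu\iv t^{-\ell}$, where $b$ has type $i\ne j$. Since $t$ is central in $H$, it can be replaced by
\begin{equation}\label{e:inside}
u\,t^{\ell}\,b\,t^{-\ell}u\iv
\end{equation}
at cost at most $2\ell n$.

If $c$ is a vector letter of type $i$, $s\in T^{\pm1}$ and $\|s\cdot c\|\le 1$, then one relator of length $4$ replaces $scs\iv$ by the letter $s\cdot c\in B_i$. We apply this operation to (\ref{e:inside}) repeatedly, starting in the middle of the word. By (\ref{e:contract}), each of the first $\ell$ steps at least halves the norm of the middle letter, and so after these steps the norm is at most $2^{-\kappa n}$. By (\ref{e:expand}), each of the remaining $|u|\le n$ steps multiplies the norm by at most $2^{\kappa}$. Hence the norm never exceeds $1$, and all the steps are possible.

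Thus every factor of (\ref{e:conjugate}) can be replaced by a single letter at cost at most $2\ell n+\ell+n$. What remains is a trivial word of length $k\le9$, that is, a relator. Therefore $\area(w)\le 9(2\ell n+\ell+n)+1=O(n^2)$.
\end{proof}

\begin{lemma}\label{l:nine}
If a trivial word $w$ of length at most $n$ has at most nine vector letters, then $\area(w)=O(n^2)$.
\end{lemma}

\begin{proof}
Write $w$ in the form (\ref{e:split}), with $k\le 9$. Projecting onto $H$, we see that $u$ is trivial. By Lemma \ref{l:T} it can be deleted at cost $O(n^2)$.

Since $V$ is abelian, the commutator of two $n$-lollipops is a trivial word. It is a product of four $n$-lollipops of at most two types. So by Lemma \ref{l:two}, two neighboring lollipops can be transposed at cost $O(n^2)$. After at most $36$ transpositions, $p_1\dots p_k$ becomes $P_1P_2P_3$, where $P_i$ is a product of lollipops of type $i$. The word $P_i$ represents a vector from $V_i$, and the sum of these three vectors is $0$. Hence every $P_i$ is trivial, and its area is $O(n^2)$ by Lemma \ref{l:two}.
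\end{proof}

\subsection{The quadratic estimate}

\begin{lemma}\label{l:short}
For every word $w$ of length $n\ge 1$ there is a word $\overline w$ of length $O(n)$ which represents the same element of $\hG$ and has exactly three vector letters.
\end{lemma}

\begin{proof}
By (\ref{e:split}), $w$ is equal in $\hG$ to $vu$, where $u$ is a $T$-word of length at most $n$, and $v\in V$ satisfies $\|v\|\le n2^{\kappa n}\le 2^{\ell}$ for $\ell=(\kappa+1)n$. Let $v_i\in V_i$ be the components of $v$. For each $i$ choose $s_i\in\{t_1,t_2,t_3\}$ different from $t_i$. By (\ref{e:contract}), the vector $b_i=s_i^{\ell}\cdot v_i$ belongs to $B_i$. So we can take
\[
\overline w=(s_1^{-\ell}b_1s_1^{\ell})(s_2^{-\ell}b_2s_2^{\ell})(s_3^{-\ell}b_3s_3^{\ell})\,u .\qedhere
\]
\end{proof}

We fix such a word $\overline w$ for every non-empty word $w$. The proof is now finished by Gromov's subdivision argument \cite[p.~86]{Gr} (see also \cite[Section 4]{CT}).

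\begin{lemma}\label{l:hat}
Every trivial word of length at most $n$ has area $O(n^2)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:nine} and \ref{l:short}, there is a constant $C$ with the following properties.

\begin{itemize}
\item[(a)] If $|w|=1$, then replacing $w$ by $\overline w$ costs at most $C$.
\item[(b)] If $w=w_1w_2$ with non-empty $w_1,w_2$, then replacing $\overline w_1\overline w_2$ by $\overline w$ costs at most $C|w|^2$.
\end{itemize}
Indeed, the words $w\,\overline w^{\,-1}$ in (a) and $\overline w_1\overline w_2\overline w^{\,-1}$ in (b) are trivial, have length $O(|w|)$, and have at most nine vector letters.

We claim that if $1\le|w|\le 2^k$, then replacing $w$ by $\overline w$ costs at most $2C\cdot4^k$. For $|w|=1$ this follows from (a). Otherwise $k\ge 1$ and $w=w_1w_2$, where $1\le |w_1|,|w_2|\le2^{k-1}$. By induction on $k$ and by (b), the cost of the replacements $w\to\overline w_1\overline w_2\to\overline w$ is at most
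\[
2\cdot 2C\cdot4^{k-1}+C\cdot4^k=2C\cdot4^k .
\]

Now let $w$ be a non-empty trivial word of length at most $n$. Choosing $k$ with $n\le2^k<2n$, we replace $w$ by $\overline w$ at cost at most $8Cn^2$. The word $\overline w$ is trivial, and its area is $O(n^2)$ by Lemma \ref{l:nine}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:end}

\subsection{The Dehn function of the group \texorpdfstring{$G$}{G}}

The next lemma could be deduced from Lemma \ref{l:hat} by the quasi-isometry invariance of Dehn functions, as is done in \cite{CT}. We give a direct proof using Reidemeister--Schreier rewriting, which here amounts to rounding the vertices of a path to lattice points.

\begin{lemma}\label{l:upper}
The group $G$ has a finite presentation $\la X\mid R\ra$ with $t_1,t_2\in X$, whose Dehn function is $O(n^2)$.
\end{lemma}

\begin{proof}
{\bf Step 1. Generators.} Let $D\subset V$ be the set of linear combinations of a $\Z$-basis of $\Lambda$ with coefficients in $[0,1)$. It is bounded, contains $0$, and meets every coset of $\Lambda$ in $V$ exactly once. Since $\hG=HV$ and $G\cap V=\Lambda$, it also meets every coset $Gg$ in $\hG$ exactly once. For $z\in D$ and $g\in\hG$, denote by $z^g$ the element of $D$ lying in $Gzg$. This is a right action of $\hG$ on $D$, and $0^g=0$ for $g\in G$. Put
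\[
x(z,s)=z\,s\,(z^s)\iv\in G,\qquad X=\{x(z,s): z\in D,\ s\in S\}.
\]
If $s\in T$, then $x(z,s)$ is the product of the vector $z-s\cdot z^s$ and the element $s$. If $s\in B_i$, then $x(z,s)$ is the vector $z+s-z^s$. All these vectors belong to $\Lambda$, and their norms are bounded. Hence $X$ is finite. It contains $t_j=x(0,t_j)$.

{\bf Step 2. Rewriting.} For $z\in D$ and a word $w=s_1\dots s_k$ in $S^{\pm1}$, put $z_l=z^{s_1\dots s_l}$, $z_0=z$. Let $\tau_z(w)$ be the word in $X^{\pm1}$ obtained by replacing $s_l$ with $x(z_{l-1},s_l)$ if $s_l\in S$, and with $x(z_l,s_l\iv)\iv$ if $s_l\in S\iv$. In both cases the new letter represents $z_{l-1}s_lz_l\iv$. So $\tau_z(w)$ has the same length as $w$ and represents $zw(z^w)\iv$. In particular, if $w$ represents an element of $G$, then $\tau_0(w)$ represents the same element. Thus $X$ generates $G$.

Directly from the definition,
\begin{equation}\label{e:tau}
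\tau_z(uv)=\tau_z(u)\,\tau_{z^u}(v),\qquad \tau_{z^u}(u\iv)=\tau_z(u)\iv .
\end{equation}
It follows that $\tau_z$ takes freely equal words to freely equal words.

{\bf Step 3. Relators.} For every $x\in X$ choose a word $\omega(x)$ in $S^{\pm1}$ representing $x$, and let $L$ be the largest length of these words. Extend $\omega$ to all words in $X^{\pm1}$ letter by letter, with $\omega(x\iv)=\omega(x)\iv$. Let $R$ be the finite set of all trivial words in $X^{\pm1}$ of length at most $\max(9,L+1)$. It contains the words $x\,\tau_0(\omega(x))\iv$ for $x\in X^{\pm1}$, and the words $\tau_z(r)$ for $z\in D$, $r\in\hR$.

{\bf Step 4. Areas.} Let $w=x_1\dots x_k$ be a trivial word in $X^{\pm1}$, $k\le n$. Every word $\omega(x_l)$ represents an element of $G$, and so fixes the point $0\in D$. By (\ref{e:tau}),
\[
\tau_0(\omega(w))=\tau_0(\omega(x_1))\dots\tau_0(\omega(x_k)).
\]
Hence replacing $w$ by $\tau_0(\omega(w))$ costs at most $n$ with respect to $R$.

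The word $\omega(w)$ is trivial and has length at most $Ln$. By Lemma \ref{l:hat}, it is freely equal to a product of $O(n^2)$ words $u_lr_lu_l\iv$ with $r_l\in\hR=\hR\iv$. Trivial words fix every point of $D$. Therefore, by (\ref{e:tau}), the word $\tau_0(\omega(w))$ is freely equal to the product of the words
\[
\tau_0(u_l)\,\tau_{z_l}(r_l)\,\tau_0(u_l)\iv,\qquad\text{where } z_l=0^{u_l}.
\]
These are conjugates of words from $R$. So the area of $w$ with respect to $R$ is $O(n^2)$. In particular it is finite, and $\la X\mid R\ra$ is a presentation of $G$.
\end{proof}

\begin{lemma}\label{l:quadr}
The Dehn function of $G$ is quadratic.
\end{lemma}

\begin{proof}
Only the lower bound remains. Let $\pi\colon G\to\Z^2\subset\R^2$ be the homomorphism which kills $\Lambda$ and $F$ and takes $t_1,t_2$ to $(1,0),(0,1)$. A trivial word $w$ in $X^{\pm1}$ defines a closed broken line starting at the origin, whose consecutive segments are the images under $\pi$ of the letters of $w$. Let $I(w)=\oint\xi\,d\eta$ be the signed area enclosed by this line, where $\xi,\eta$ are the coordinates. The function $I$ is additive on trivial words and is not changed by free reduction or conjugation. Hence $|I(w)|\le M\cdot\area(w)$, where $M=\max_{r\in R}|I(r)|$. For the word $w=t_1^nt_2^nt_1^{-n}t_2^{-n}$ of length $4n$ we have $I(w)=n^2$, and so $\area(w)\ge n^2/M$.
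\end{proof}

\begin{rk}
The homomorphism $\rho$ has been arbitrary so far, and $G$ contains $\Z^d\rtimes_\rho F$. Thus every group $\Z^d\rtimes F$, with $F$ free of finite rank, embeds in a group $\Z^{3d}\rtimes(\Z^2\times F)$ with quadratic Dehn function.
\end{rk}

\subsection{The conjugacy problem in \texorpdfstring{$G$}{G}}\label{s:conj}

We now choose $F$ and $\rho$. Take a finitely presented group
\[
Q=\la a_1,\dots,a_m\mid r_1,\dots,r_k\ra,\qquad m\ge2,
\]
with undecidable word problem \cite{Nov,Boone}. The group $\SL_2(\Z)$ contains a free group of rank $2$ \cite{San}, and therefore a free group of rank $m$. So we may regard $a_1,\dots,a_m$ as matrices freely generating a subgroup $\Phi\le\SL_2(\Z)$. Let $N$ be the normal closure of $r_1,\dots,r_k$ in $\Phi$. Then $Q=\Phi/N$.

Let $F$ be the free group with basis $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_k$. It acts on the additive group $M_2(\Z)\cong\Z^4$ of integer $2\times2$ matrices by the rules
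\[
\alpha_i\cdot Y=a_iYa_i\iv,\qquad \beta_j\cdot Y=r_jY .
\]
This defines $\rho\colon F\to\GL_4(\Z)$. Let $G$ be the corresponding group from Subsection \ref{s:def}. Its normal subgroup $\Lambda=\oo^4$ is the additive group of matrices $M_2(\oo)$, on which $F$ acts by the same rules. Every matrix from $\Phi$ is thus an element of $\Lambda\le G$. Denote by $E\in\Lambda$ the identity matrix (the identity element of $G$ is the zero matrix).

\begin{lemma}\label{l:conj}
A matrix $W\in\Phi$ is conjugate to $E$ in $G$ if and only if $W\in N$.
\end{lemma}

\begin{proof}
First we show that the $F$-orbit of $E$ is $N$. The set $N$ contains $E$ and is invariant under all $\alpha_i^{\pm1}$ and $\beta_j^{\pm1}$, so it contains the orbit. Conversely, let $g$ be a word in the letters $a_i^{\pm1}$, and let $\gamma$ be its copy in the letters $\alpha_i^{\pm 1}$. Then $\gamma\beta_j^{\pm1}\gamma\iv$ acts as the left multiplication by $gr_j^{\pm1}g\iv$. Every element of $N$ is a product of such matrices, and so it belongs to the orbit.

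Since $\Lambda$ is abelian, the conjugacy class of $E$ in $G$ is its $H$-orbit. It consists of the matrices $\varepsilon Y$, where $Y\in N$ and $\varepsilon$ belongs to the group of units generated by $\varepsilon_1,\varepsilon_2$. In particular, it contains $N$. On the other hand, suppose that $W=\varepsilon Y$ belongs to $\Phi$. Then $WY\iv=\varepsilon E$ is a scalar matrix lying in $\Phi$, and so it is central in $\Phi$. A free group of rank $m\ge2$ has trivial center. Hence $W=Y\in N$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{t:main}.} The group $G\cong\Z^{12}\rtimes(\Z^2\times F)$ is finitely presented and has quadratic Dehn function by Lemmas \ref{l:upper} and \ref{l:quadr}.

Fix words $e_{11},e_{12},e_{21},e_{22}$ in $X^{\pm1}$ representing the four matrix units in $\Lambda=M_2(\oo)$. Given a word in the generators of $Q$, one can compute the corresponding integer matrix $W=(w_{ij})\in\Phi$. By Lemma \ref{l:conj}, the given word is trivial in $Q$ if and only if the words
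\[
e_{11}^{w_{11}}e_{12}^{w_{12}}e_{21}^{w_{21}}e_{22}^{w_{22}}\qquad\text{and}\qquad e_{11}e_{22}
\]
are conjugate in $G$. Since the word problem in $Q$ is undecidable, so is the conjugacy problem in $G$.

Finally, the action of $H$ on $\Lambda$ and the projection $G\to H$ together give an embedding of $G$ in $(\Z^{12}\rtimes\GL_{12}(\Z))\times\Z^2\times F$. These three factors embed in $\GL_{13}(\Z)$, $\GL_3(\Z)$ and $\GL_2(\Z)$, respectively. Hence $G$ embeds in $\GL_{18}(\Z)$. \hfill$\Box$

\end{document}
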